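\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cog}{Cog}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}

\title{The fundamental pro-groupoid of an affine 2-scheme:\\ a short proof by coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chirvasitu and Johnson-Freyd proved that, for a good commutative 2-ring $A$, the functor sending a groupoid $G$ to the category of 2-ring morphisms $\Set^G\to A$ is pro-representable. We give a short proof of the full theorem. It rests on one lemma: lifting such a morphism along a covering of groupoids amounts to choosing a global point. Since the diagonal of a groupoid is a covering, the functor is groupoid-valued and preserves finite limits. Since the inclusion of a subgroupoid is a covering, the representing diagram can be taken to be small.
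\end{abstract}

\section{Introduction}

\subsection*{The theorem}

A \emph{commutative 2-ring} is a locally presentable symmetric monoidal category whose tensor product is cocontinuous in each variable. We write $\Hom(B,A)$ for the category of cocontinuous strong symmetric monoidal functors $B\to A$ and all monoidal natural transformations. If $G$ is a small groupoid, the category $A^G$ of functors $G\to A$ is a commutative 2-ring under the pointwise tensor product. Put
\[
\pi_1(A)(G)=\Hom_{A\text{-alg}}(A^G,A).
\]
This is the category of morphisms $A^G\to A$ equipped with a monoidal isomorphism between $\id_A$ and their restriction along the constant-diagram functor $A\to A^G$.

Let $\Cog(A)$ be the category of cocommutative coalgebras in $A$. One calls $A$ \emph{good} if every small coproduct $c=\coprod c_i$ in $\Cog(A)$ is
\begin{itemize}
\item \emph{disjoint}: each $c_i\to c$ is monic, and $c_i\times_c c_j$ is initial for $i\ne j$;
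\item \emph{stable}: $b=\coprod (b\times_c c_i)$ for every map $b\to c$.
\end{itemize}

\begin{theorem}[Chirvasitu--Johnson-Freyd {\cite[\S1.2 and Theorem 4.2.16]{CJF}}]
Let $A$ be a good commutative 2-ring. For every small groupoid $H$, the category $\pi_1(A)(H)\simeq\Hom(\Set^H,A)$ is an essentially small groupoid. There is a diagram $(G_j)_{j\in J}$ of small groupoids, indexed by a small codirected poset, with an equivalence
\[
\colim_{j\in J^{\op}}\Fun(G_j,H)\;\simeq\;\pi_1(A)(H)
\]
natural in $H$. The restriction $\pi_1^f(A)$ of $\pi_1(A)$ to finite groupoids is represented in the same way by a diagram of finite groupoids. Both pro-objects are contravariantly functorial in $A$, and the equivalences are natural in $A$.
\end{theorem}

As in \cite{CJF}, diagrams of categories, their limits and colimits, and naturality are understood up to coherent isomorphism, unless we say ``strict''.

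\subsection*{Previous work}

To my knowledge, the only earlier proof in this generality is the original one. Besides formal reductions and a cardinality count, it has three main steps.
\begin{enumerate}
\item A calculus of coends identifies morphisms $\Set^G\to A$ with internal $G$-torsors \cite[\S2.4 and Proposition 3.2.5]{CJF}.
\item Cotensor products of comodules and split equalizers show that maps of torsors are invertible \cite[Theorem 3.2.14]{CJF}.
\item Preservation of equalizers is reduced to connected groupoids using partitions of unity. It is then proved by building a torsor piece by piece, verifying the torsor axioms, and checking that this construction is inverse to the comparison functor \cite[Proposition 4.2.10]{CJF}.
\end{enumerate}

Other methods are available under other hypotheses. For Grothendieck topoi there is Dubuc's construction \cite{Dubuc}, and the result also follows from the shape theory of To\"en--Vezzosi and Lurie; see \cite[\S7.1.6]{HTT} and \cite[\S2]{Hoyois}. These arguments use descent in a topos. For good $A$, however, $\Cog(A)$ need not be a topos: take the cartesian category of posets.

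Mathew \cite{Mathew} constructs a profinite Galois groupoid for stable homotopy theories. Keidar \cite[\S4.1]{Keidar} recently proved pro-representability on small classes of truncated spaces satisfying dualizability and affineness conditions, deducing preservation of pullbacks from \cite[Theorem 2.38]{BCSY}. His theorem covers finite groupoids when $A$ is semiadditive, as well as higher-categorical cases not considered here. Its dualizability hypothesis excludes infinite groups already for vector spaces.

\subsection*{What is new}

We replace all three steps above by Lemma~\ref{cover} and two short corollaries. The proof needs no internal torsors, no comodules, and no decomposition into connected components. The same lemma gives a solution set, and hence a \emph{small} representing diagram. That point is not addressed in \cite{CJF} and is not automatic; see the final remark.

For topoi, Lemma~\ref{cover} is the classical universal property of a slice topos \cite[IV.5.12]{SGA4}. Our observation is that its proof needs only disjoint stable coproducts, because the diagonal of a $G$-set has a complement, and that the theorem then follows. Arguments with complemented diagonals are familiar from the theory of decidable objects \cite{CaJa}. From \cite{CJF} we keep the formal reductions of Section~\ref{formal} and the count in Lemma~\ref{small}, and we prove them again. Section~\ref{end} is the usual Grothendieck--Freyd argument with the category of elements.

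No result of \cite{CJF} is assumed. Beyond basic category theory, we quote only the following general facts.
\begin{itemize}
\item[(F1)] A locally presentable category $C$ is complete. It has a small full subcategory $S$ for which the restricted Yoneda functor $C\to\Fun(S^{\op},\Set)$ is fully faithful. For each $c\in C$, the functor $C(c,-)$ preserves $\kappa$-directed colimits for all sufficiently large regular $\kappa$ \cite[Chapter 1]{AR}.
\item[(F2)] For a commutative 2-ring $A$, the category $\Cog(A)$ is locally presentable, and $\Cog(A)\to A$ creates colimits \cite{Porst}. Its terminal object is the unit, its product is $\otimes$, and its diagonals are the comultiplications \cite{Fox}.
\item[(F3)] A $(2,1)$-category with a terminal object and pullbacks has all finite limits, and a functor out of it preserving the former preserves the latter. A small cofiltered $(2,1)$-category, meaning one in which every finite diagram has a cone, receives a coinitial functor from a small codirected poset \cite[4.4.2.4, 4.4.2.5 and 5.3.1.16, dualized]{HTT}.
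\end{itemize}

We write $G(s,t)$ for the set of arrows from $s$ to $t$, and $h_s=G(s,-)\in\Set^G$. The coproduct of copies of an object $b$ indexed by a set $I$ is $I\cdot b$.

\section{Formal reductions}\label{formal}

\begin{lemma}\label{tensor}
For commutative 2-rings $A,B$ and a small groupoid $G$, restriction along $B\to B^G\leftarrow\Set^G$ is an equivalence
\[
\Hom(B^G,A)\simeq\Hom(B,A)\times\Hom(\Set^G,A).
\]
\end{lemma}

\begin{proof}
Consider the symmetric monoidal functor $m\colon B\times\Set^G\to B^G$ given by $m(b,X)(s)=X(s)\cdot b$. Restriction along $m$ identifies cocontinuous functors $B^G\to A$ with functors $\Phi\colon B\times\Set^G\to A$ that are cocontinuous in each variable. Indeed, the co-Yoneda formulas
\[
M\cong\int^s m(M(s),h_s),\qquad X\cong\int^s X(s)\cdot h_s
\]
show that an inverse sends $\Phi$ to $M\mapsto\int^s\Phi(M(s),h_s)$. Applied one variable at a time, this gives the same equivalence for separately cocontinuous functors on $(B^G)^n$ and on $(B\times\Set^G)^n$.

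Monoidal constraints are natural isomorphisms between such functors, and their axioms are equations between natural transformations of such functors. So symmetric monoidal structures correspond under restriction, and so do monoidal transformations. Finally, a symmetric monoidal $\Phi$ amounts to the pair $\Phi(-,1)$, $\Phi(1,-)$, through $\Phi(b,X)\cong\Phi(b,1)\otimes\Phi(1,X)$.
\end{proof}

Taking $B=A$ and passing to the fibre over $\id_A$ gives $\pi_1(A)(G)\simeq\Hom(\Set^G,A)$, naturally in $G$.

From now on $A$ is good and $C=\Cog(A)$. Every $X\in\Set^G$ is a coalgebra under its diagonal. Hence symmetric monoidal functors $\Set^G\to A$, and monoidal transformations between them, lift to $C$. By (F2), lifting and forgetting identify $\Hom(\Set^G,A)$ with the category
\[
T(G)=\{\text{functors }\Set^G\to C\text{ preserving small colimits and finite products}\},
\]
whose arrows are all natural transformations. This $T$ is a 2-functor: $f\colon G\to H$ acts by $f_*F=F\circ f^*$, where $f^*\colon\Set^H\to\Set^G$ is restriction. It \emph{preserves finite products}. For binary products take $B=\Set^H$ in Lemma~\ref{tensor}. For the empty product, note that every object of $T(1)$ is uniquely isomorphic to $I\mapsto I\cdot 1$.

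We use goodness only in the following standard form, called extensivity \cite{CLW}.
\begin{itemize}
\item[(E)] If $c=c_0\sqcup c_1$ in $C$, then the sum functor $C/c_0\times C/c_1\to C/c$ is an equivalence, with inverse given by pullback.
\end{itemize}
To see this, note that every object over $c$ is the sum of its two pullbacks, by stability. Conversely, given $b_i\to c_i$, stability of $b_0\sqcup b_1$ gives
\[
c_0\times_c(b_0\sqcup b_1)=(c_0\times_c b_0)\sqcup(c_0\times_c b_1).
\]
The first summand is $b_0$, since $c_0\to c$ is monic. The second maps to the initial object $c_0\times_c c_1$, so it is initial by stability of the empty coproduct. The same argument applies to $c_1$.

\section{The covering lemma}

For $X\in\Set^G$, let $G_X$ be the action groupoid. Its objects are pairs $(s,a)$ with $a\in X(s)$, and its arrows $(s,a)\to(t,b)$ are the arrows $g\colon s\to t$ with $ga=b$. We call the projection $p\colon G_X\to G$, or any functor equivalent to it over $G$, a \emph{covering}. There is a tautological point $\delta\colon 1\to p^*X$, whose value at $(s,a)$ is $a$.

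Similarly, let $T(G)_X$ be the category of pairs $(F,x)$ with $F\in T(G)$ and $x\colon 1\to FX$ a map in $C$. Its arrows $(F,x)\to(F',x')$ are the transformations $u\colon F\to F'$ with $u_X\circ x=x'$.

\begin{lemma}[Covering lemma]\label{cover}
The functor
\[
T(G_X)\longrightarrow T(G)_X,\qquad L\longmapsto(p_*L,\,L\delta),
\]
is an equivalence.
\end{lemma}

\begin{proof}
\emph{Step 1. Every $F\in T(G)$ preserves finite limits.}
It suffices to treat equalizers. Since $G$ acts by bijections, the diagonal of any $Z\in\Set^G$ has a complement: $Z\times Z=Z\sqcup Z'$. Hence $FZ\times FZ=FZ\sqcup FZ'$, with the diagonal as the first injection. Given $f,g\colon Y\to Z$, the map $(f,g)$ is the sum of maps $Y_0\to Z$ and $Y_1\to Z'$, where $Y_0$ is the equalizer and $Y_1$ is its complement. So $(Ff,Fg)$ is the sum of $FY_0\to FZ$ and $FY_1\to FZ'$. By (E), $FY_0$ is the pullback of the diagonal along $(Ff,Fg)$, which is the equalizer of $Ff$ and $Fg$.

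\smallskip
\emph{Step 2. Construction of the inverse.}
Identify $\Set^{G_X}$ with the slice category $\Set^G/X$, by sending $Y\to X$ to its family of fibres. Then $p^*Y$ is the projection $X\times Y\to X$, and $\delta$ is the diagonal of $X$. For $(F,x)\in T(G)_X$ define
\[
F_x(Y\to X)=1\times_{FX}FY.
\]
This is functorial in $(F,x)$. The functor $F_x$ is the composite
\[
\Set^G/X\xrightarrow{\ F\ }C/FX\xrightarrow{\ x^*\ }C.
\]
The first functor preserves colimits, and by Step~1 it preserves finite products. For the second, observe that $x$ is the pullback of the diagonal of $FX$ along $\id\times x\colon FX\times1\to FX\times FX$. That diagonal is a coproduct injection, so $x$ is one too: $FX=1\sqcup c$ for some $c$. By (E), $x^*$ is then the projection $C\times C/c\to C$, which preserves all limits and colimits. Thus $F_x\in T(G_X)$.

\smallskip
\emph{Step 3. The two constructions are inverse.}
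We have
\[
F_x(p^*Y)\cong1\times_{FX}(FX\times FY)\cong FY,
\]
naturally in $Y$ and $(F,x)$. For $Y=X$ this isomorphism carries $F_x\delta$ to $x$.

Conversely, let $L\in T(G_X)$ and put $(F,x)=(p_*L,L\delta)$. For every $q\colon Y\to X$, the square
\[
\begin{CD}
Y @>{(q,\id)}>> X\times Y\\
@V{q}VV @VV{\id\times q}V\\
X @>>{\delta}> X\times X
\end{CD}
\]
is a pullback in $\Set^G/X$. Its lower left corner is terminal and its right side is $p^*q$. By Step~1 for the groupoid $G_X$, the functor $L$ preserves this pullback. Therefore $L(Y\to X)\cong1\times_{FX}FY=F_x(Y\to X)$, naturally in $q$ and $L$.
\end{proof}

\section{Consequences}

\subsection*{The diagonal is a covering}

Let $H$ be a small groupoid. Define $D\in\Set^{H\times H}$ by $D(s,t)=H(s,t)$, with $(g,g')$ acting by $h\mapsto g'hg^{-1}$. Then $(H\times H)_D$ is the groupoid of arrows of $H$, and $s\mapsto(s,s,\id_s)$ is an equivalence $H\to(H\times H)_D$ over $H\times H$. So the diagonal of $H$ is a covering.

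\begin{corollary}\label{groupoid}
$T(H)$ is a groupoid.
\end{corollary}

\begin{proof}
By Lemma~\ref{cover}, the diagonal of $T(H)$ factors as
\[
T(H)\simeq T(H\times H)_D\longrightarrow T(H\times H)\simeq T(H)\times T(H).
\]
The middle functor lifts arrows with a prescribed source: $u\colon F\to F'$ lifts to $(F,x)\to(F',u_D\circ x)$. Given $\alpha\colon P\to Q$ in $T(H)$, apply this to $(\id,\alpha)\colon(P,P)\to(P,Q)$. We obtain an arrow $\beta\colon P\to R$ and an isomorphism $(i,j)\colon(R,R)\to(P,Q)$ with $i\beta=\id$ and $j\beta=\alpha$. So $\alpha=ji^{-1}$ is invertible.
\end{proof}

\begin{corollary}\label{lex}
$T$ preserves finite limits.
\end{corollary}

\begin{proof}
For $f\colon G'\to G$ and $X\in\Set^G$, both squares
\[
\begin{CD}
G'_{f^*X} @>>> G_X\\
@VVV @VVV\\
G' @>>{f}> G
\end{CD}
\qquad\qquad
\begin{CD}
T(G')_{f^*X} @>>> T(G)_X\\
@VVV @VVV\\
T(G') @>>{f_*}> T(G)
\end{CD}
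\]
are strict pullbacks, the second because $(f_*F)X=F(f^*X)$. The vertical functors lift isomorphisms, so both squares are also pullbacks in the 2-categorical sense. The tautological point on $G_X$ restricts to the one on $G'_{f^*X}$, so Lemma~\ref{cover} identifies the second square with $T$ of the first. Thus $T$ preserves pullbacks of coverings.

An arbitrary pullback is a pullback of a diagonal:
\[
G_1\times_H G_2\simeq(G_1\times G_2)\times_{H\times H}H.
\]
Since the diagonal is a covering and $T$ preserves finite products, $T$ preserves all pullbacks and the terminal object. Now apply (F3).
\end{proof}

\subsection*{The inclusion of a subgroupoid is a covering}

Let $K\subseteq H$ be a subgroupoid, not necessarily full. Define $H/K\in\Set^H$ by letting $(H/K)(t)$ be the set of arrows $h\colon s\to t$ of $H$ with $s$ an object of $K$, modulo $h\sim hk$ for arrows $k$ of $K$. The functor $K\to H_{H/K}$ given by $s\mapsto(s,[\id_s])$ is essentially surjective, since $h$ is an arrow $(s,[\id_s])\to(t,[h])$. It is fully faithful, since for $s,t$ in $K$ we have $[h]=[\id_t]$ exactly when $h$ lies in $K$. So $K\to H$ is a covering.

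By (F1), fix an uncountable regular cardinal $\kappa$ such that $C(1,-)$ preserves $\kappa$-directed colimits.

\begin{corollary}\label{solution}
Every $F\in T(H)$ lies in the essential image of $T(K)$ for some subgroupoid $K\subseteq H$ with fewer than $\kappa$ arrows.
\end{corollary}

\begin{proof}
These subgroupoids form a $\kappa$-directed poset, and $\colim_K H/K=1$. Indeed, $(H/K)(t)$ is nonempty once $K$ contains $t$, and $[h]=[h']$ once $K$ contains $h^{-1}h'$. Applying $F$ gives $\colim_K F(H/K)=1$ in $C$. By the choice of $\kappa$, there is a map $1\to F(H/K)$ for some $K$. By Lemma~\ref{cover}, $F$ lifts to $T(H_{H/K})\simeq T(K)$.
\end{proof}

\section{Proof of the theorem}\label{end}

\begin{lemma}\label{small}
$T(G)$ is essentially small.
\end{lemma}

\begin{proof}
Take $S\subseteq C$ as in (F1). Restricting cocontinuous functors to representables is fully faithful. So
\[
F\longmapsto\bigl((c,s)\mapsto C(c,Fh_s)\bigr)
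\]
is a fully faithful functor from $T(G)$ to presheaves on the small category $S\times G$. It suffices to bound the sizes of the sets $C(c,Fh_s)$ independently of $F$.

The map $(g,a)\mapsto(g,ga)$ is an isomorphism $h_s\times(\Aut(s)\cdot1)\to h_s\times h_s$ over the first factor. Apply $C(c,F(-))$ and take the fibre over any element of $C(c,Fh_s)$. This shows that $C(c,Fh_s)$ is either empty or in bijection with $C(c,\Aut(s)\cdot1)$, a set that does not depend on $F$.
\end{proof}

\begin{proof}[Proof of the theorem]
We have $\pi_1(A)\simeq T$ by Section~\ref{formal}. Its values are essentially small groupoids by Corollary~\ref{groupoid} and Lemma~\ref{small}.

Let $\mathcal E$ be the $(2,1)$-category of elements of $T$. Its objects are pairs $(G,F)$ with $F\in T(G)$. An arrow $(G,F)\to(H,F')$ is a functor $f\colon G\to H$ with an isomorphism $f_*F\cong F'$. A 2-cell is a natural transformation compatible with these isomorphisms. Let $\mathcal J\subseteq\mathcal E$ be the full subcategory of pairs in which $G$ has fewer than $\kappa$ arrows. It is essentially small by Lemma~\ref{small}. Moreover,
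\begin{equation}\label{cone}
\text{every finite diagram in $\mathcal E$ has a cone with vertex in $\mathcal J$.}\tag{$*$}
\end{equation}
Indeed, such a diagram is a finite diagram $(G_i)$ of groupoids with an object of $\lim T(G_i)$. By Corollary~\ref{lex} this object comes from $T(\lim G_i)$, which gives a cone in $\mathcal E$. By Corollary~\ref{solution}, its vertex receives an arrow from an object of $\mathcal J$.

In particular, $\mathcal J$ is cofiltered. We claim that the natural functor
\[
\colim_{(G,F)\in\mathcal J^{\op}}\Fun(G,H)\longrightarrow T(H),\qquad f\longmapsto f_*F,
\]
is an equivalence. It is essentially surjective by Corollary~\ref{solution}. As the colimit is filtered, any two objects of it are represented by functors $f,g\colon G\to H$ at a single stage $(G,F)$. Likewise, any two parallel arrows are represented at a single stage.

For fullness, an arrow $\alpha\colon f_*F\to g_*F$ gives parallel arrows
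\[
(f,\alpha),\,(g,\id)\colon(G,F)\rightrightarrows(H,g_*F)
\]
in $\mathcal E$. A cone as in \eqref{cone} gives an arrow $u\colon(G',F')\to(G,F)$ in $\mathcal J$ and a transformation $fu\Rightarrow gu$ inducing $\alpha$. For faithfulness, suppose $\eta,\eta'\colon f\Rightarrow g$ induce the same $\alpha$. They are then parallel 2-cells between the two displayed arrows. A cone on this diagram gives an arrow $u$ in $\mathcal J$ with $\eta u=\eta'u$. This proves the claim.

By (F3), we may replace $\mathcal J$ by a small codirected poset without changing the colimit. So $\pi_1(A)$ is pro-representable.

For $\pi_1^f(A)$, restrict $\mathcal E$ to finite groupoids and take $\mathcal J=\mathcal E$. Finite groupoids are closed under finite limits, so the same argument applies.

Finally, $\Hom(\Set^{(-)},A)$ is functorial in $A$ by postcomposition. The mapping groupoid from a pro-groupoid $(G_j)$ to a pro-groupoid $(H_i)$ is by definition $\lim_i\colim_j\Fun(G_j,H_i)$. By the Yoneda lemma, this is the groupoid of transformations from the functor represented by $(H_i)$ to the functor represented by $(G_j)$. Hence the representing pro-objects are contravariantly functorial in $A$, and the equivalences are natural in $A$.
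\end{proof}

\begin{remark}
In \cite[Proposition 4.1.6]{CJF}, pro-representability is deduced from preservation of finite limits alone. Since the category of small groupoids is large, a bound such as Corollary~\ref{solution} is needed if the indexing poset is to be small. Here is a version of a well-known example. Choose a simple group of each infinite cardinality, and let $\Lambda$ be their free product, regarded as a large one-object groupoid. The functor $\Fun(\Lambda,-)$ preserves limits. It has essentially small values on small groupoids, since all sufficiently large factors must map trivially. But no small diagram pro-represents it, because $\Lambda$ has arbitrarily large small quotients, and the quotient maps cannot all factor through a fixed set of small groupoids.
\end{remark}

\end{document}
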